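\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pid}{p^{\mathrm{ideal}}}
\newcommand{\sid}{\sigma^{\mathrm{ideal}}}

\begin{document}

\title{Condensation in mixtures of droplets of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

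\begin{abstract}
We study mixtures of non-overlapping droplets in $\Z^d$ or $\R^d$. The droplets are arbitrary translates of arbitrary shapes $S_j$. They have activities $\exp(\mu|S_j|-E_j)$ and can fill space with bulk energy $e_\infty$. We give a criterion for a first-order condensation transition in terms of the weights $u_j=\exp(e_\infty|S_j|-E_j)$. It requires neither the hierarchical structure of Jansen's mixture of cubes nor a surface tension. On the lattice, $\sum_j|S_j|^2u_j<1/6$ suffices in every dimension, and for $d\geq2$ the factor $|S_j|^2$ cannot be replaced by any $o(|S_j|^2)$. At low temperature, the ideal mixture predicts the pressure and density at saturation correctly to leading order. For hierarchical cubes we give an explicit necessary and sufficient condition for a first-order transition and answer a question of Jansen and Neumann.

\medskip
\noindent\emph{Keywords}: droplet model; condensation; excluded volume; effective activity; disagreement percolation.

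\medskip
\noindent\emph{Mathematics Subject Classification}: 82B20; 82B21; 82B26.
\end{abstract}

\maketitle

\section{Introduction}

In Fisher's picture of condensation~\cite{fisher}, a vapor is a collection of droplets. Let a droplet of shape $S_j$ have energy $E_j$, let $e_\infty$ be the energy per unit volume of very large droplets, and set $u_j=\exp(e_\infty|S_j|-E_j)$. If the droplets do not interact, the vapor saturates at the pressure and packing fraction
\begin{equation}\label{eq:ideal}
 \pid=\sum_j u_j,\qquad \sid=\sum_j|S_j|\,u_j .
\end{equation}
When $\sid$ is small, one expects that forbidding overlaps changes little. The packing fraction should then jump from about $\sid$ to $1$ as the chemical potential increases.

For rods on a line this follows from an exact solution~\cite{ff,tonks}. In higher dimensions, Jansen~\cite{jansen} posed the problem for hard spheres and solved it for a hierarchical model of dyadic cubes, any two of which are nested or disjoint. She characterized first-order transitions by the solvability of an infinite system of inequalities and deduced that $\sum_ju_j\leq1/\e$ is sufficient~\cite[Theorem~5.6 and Corollary~5.7]{jansen}. In her model every site lies in exactly one cube of each size, so $\sum_ju_j$ plays the role of $\sid$. Jansen and Neumann~\cite{jn} went on to study the Gibbs measures. Both articles rely on an exact recursion, which is lost once droplets may be placed anywhere.

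The general tools do not cover the problem. At the transition the activities grow exponentially with the volume of the droplet. This rules out the Koteck\'y--Preiss criterion~\cite{kp} as well as the weaker criterion of Fern\'andez, Ferrari and Garcia~\cite{ffg}. Contour methods~\cite{zahradnik} start from an energy cost of surface order, which the smallness of $\sid$ does not provide.

The purpose of this article is to remove the hierarchical structure without putting any other geometric structure in its place. For shapes in $\Z^d$ that can fill space, connected or not, we prove that
\begin{equation}\label{eq:second}
 b:=\sum_j|S_j|^2u_j<\frac16
\end{equation}
implies that the packing fraction has exactly one jump. The jump leads from a value in $[(1-b)\sid,\sid]$ to $1$. This is a special case of a criterion that holds in $\R^d$ as well. One would like to have $\sid$ in place of $b$ in~\eqref{eq:second}, in analogy with the hierarchical model. We show that this stronger statement is false, and that the exponent $2$ is optimal in every dimension $d\geq2$.

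The model is defined in Section~\ref{sec:model}. In Section~\ref{sec:abstract} we consider abstract polymers. We show that an upper bound on the correlation functions limits the effect of forbidding a set of polymers, however large the activities are (Proposition~\ref{prop:response}). In Section~\ref{sec:pressure} we deduce that no region has a larger pressure than the whole system. As a consequence, correlation functions are bounded by products of the effective activities $z_j\exp(-p|S_j|)$ (Theorem~\ref{thm:torus}).

Section~\ref{sec:pt} contains the main result (Theorem~\ref{thm:main}), its application to low temperatures (Corollary~\ref{cor:moment} and Example~\ref{ex:low}), and the counterexample (Theorem~\ref{thm:counter}). At its end we return to hierarchical cubes and replace Jansen's system of inequalities by the convergence of one explicit series (Theorem~\ref{thm:hier}). Open problems are listed in Section~\ref{sec:discussion}.

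\section{The model}\label{sec:model}

\subsection{Droplets. Partition function}

Let $\V$ be $\Z^d$ or $\R^d$, $d\in\N$, with counting or Lebesgue measure $|\cdot|$. Fix compact \emph{shapes} $S_j\subset\V$ with $|S_j|>0$ and energies $E_j\in\R$, $j\in\N$. A \emph{droplet} of type $j$ is a translate $S_k+x$ with $k=j$. It has activity $z_j(\mu)=\exp(\mu|S_j|-E_j)$, where $\mu\in\R$. The droplet $S_k+x$ meets $S_j$ if and only if $x$ lies in
\[
 S_j-S_k=\{y-y'\mid y\in S_j,\ y'\in S_k\}.
\]
The partition function of a bounded measurable set $\Lambda$ is
\[
 \Xi_\Lambda(\mu)=1+\sum_{r=1}^\infty\frac1{r!}\sum_{j_1,\dots,j_r}\prod_{i=1}^rz_{j_i}(\mu)\int_{\V^r}\chi_\Lambda(S_{j_1}+x_1,\dots,S_{j_r}+x_r)\,\dd x,
\]
where $\chi_\Lambda$ is the indicator that its arguments are pairwise disjoint subsets of $\Lambda$. Let $\Lambda_L=[0,L)^d\cap\V$. Since $\Xi_\Lambda\geq1$ and $\Xi_{\Lambda\cup\Lambda'}\geq\Xi_\Lambda\Xi_{\Lambda'}$ for disjoint sets, the pressure
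\begin{equation}\label{eq:pressure}
 p(\mu)=\lim_{L\to\infty}L^{-d}\log\Xi_{\Lambda_L}(\mu)=\sup_{L\in\N}L^{-d}\log\Xi_{\Lambda_L}(\mu)
\end{equation}
exists in $(0,\infty]$. The $\mu$-derivative of a finite-volume pressure is the mean packing fraction. Hence $p$, if finite, is convex with slopes in $[0,1]$.

\subsection{Bulk energy. Close packing}

We say that the droplets \emph{fill space with bulk energy} $e_\infty\in\R$ if
\begin{equation}\label{eq:fill}
 p(\mu)\geq\mu-e_\infty\qquad(\mu\in\R).
\end{equation}
One sequence of large convex shapes is enough for this, whatever the other shapes are.

\begin{lemma}\label{lem:fill}
Let $K\subset\R^d$ be compact and convex with non-empty interior. Suppose that along a subsequence $S_j=(r_jK)\cap\V$, $r_j\to\infty$ and $E_j/|S_j|\to e_\infty$. Then~\eqref{eq:fill} holds.
\end{lemma}

\begin{proof}
We use one step of the ``Swiss cheese'' packing of~\cite{ll}. Fix $R>\operatorname{diam}K$ and $\ell\in\N$. Let $L=\lceil Rr_j\rceil$, so that $|S_j|/L^d$ tends to some $\theta\in(0,1)$ along the subsequence. Place a translate of $S_j+\Lambda_1$ in $\Lambda_L$. Its partition function is at least $z_j$. The rest of $\Lambda_L$ contains disjoint translates of $\Lambda_\ell$ of total volume $(1-\theta-o(1))L^d$. Letting $j\to\infty$ and then $\ell\to\infty$ gives $p\geq\theta(\mu-e_\infty)+(1-\theta)p$.
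\end{proof}

Assume that~\eqref{eq:fill} holds and that $p$ is finite. As in~\cite{jansen}, set
\[
 u_j=\exp(e_\infty|S_j|-E_j),\qquad \mu_c=\inf\{\mu\in\R\mid p(\mu)=\mu-e_\infty\}.
\]
The map $\mu\mapsto p(\mu)-\mu$ is continuous and non-increasing. Therefore $p(\mu)>\mu-e_\infty$ for $\mu<\mu_c$, and $p(\mu)=\mu-e_\infty$ for $\mu\geq\mu_c$. As $p>0$, we have $\mu_c>e_\infty$. There is a \emph{phase transition} if $\mu_c<\infty$. In that case let $\sigma_c$ be the left derivative of $p$ at $\mu_c$. The transition is of \emph{first order} if $\sigma_c<1$ and \emph{continuous} if $\sigma_c=1$.

\section{Abstract polymers. Three replicas}\label{sec:abstract}

Let $\cP$ be a finite set of \emph{polymers} with a symmetric and reflexive relation called \emph{overlap}. A \emph{packing} is a subset of $\cP$ in which no two distinct members overlap. For $\eta\subset\cP$, let $\Gamma(\eta)$ be the set of polymers that overlap some member of $\eta$, and write $\Gamma(Y)=\Gamma(\{Y\})$. Given $z,u,c:\cP\to(0,\infty)$, set
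\[
 z^\eta=\prod_{X\in\eta}z(X),\quad u^\eta=\prod_{X\in\eta}u(X),\quad c(\eta)=\sum_{X\in\eta}c(X),\quad m(\eta)=\sum_{X\in\eta}u(X)c(X).
\]
Throughout this section we assume
\begin{equation}\label{eq:fifth}
 m(\Gamma(Y))\leq\tfrac15\,c(Y)\qquad(Y\in\cP),
\end{equation}
so that $m(\Gamma(\eta))\leq\frac15c(\eta)$ for all $\eta$. The Gibbs measure $\P$ gives a packing $\omega$ a probability proportional to $z^\omega$. For $\cA\subset\cP$, let $\P^\cA$ be $\P$ conditioned on $\omega\cap\cA=\varnothing$, and let
\[
 D(\cA)=\E[c(\omega)]-\E^\cA[c(\omega)].
\]
A random packing $\omega$, or its law, is \emph{$u$-dominated} if for every $\eta$ the event $\eta\subset\omega$ has probability at most $u^\eta$.

\begin{prop}\label{prop:response}
If $\P$ is $u$-dominated, then $D(\cA)\leq\frac53\,m(\cA)$ for all $\cA\subset\cP$.
\end{prop}

\noindent We do not assume $z\leq u$, so $\P^\cA$ need not be $u$-dominated. For droplets this difficulty is real, because a vapor may condense in a cavity while it is stable in the bulk.

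We start with the disagreement percolation of van den Berg~\cite{vdb} and van den Berg and Steif~\cite{vdbs}. Given packings $\omega$ and $\xi$, consider the bipartite graph on their disjoint union in which $X\in\omega$ and $Y\in\xi$ are adjacent if they overlap. The \emph{cluster} of $(\cA;\omega,\xi)$ is the union of the components that contain a vertex of $\omega\cap\cA$. We write it as $(C,C')$ with $C\subset\omega$ and $C'\subset\xi$. It satisfies
\begin{equation}\label{eq:cluster}
 C=\omega\cap\bigl(\cA\cup\Gamma(C')\bigr),\qquad C'=\xi\cap\Gamma(C).
\end{equation}
The cluster does not change if $\omega$ is modified outside $\cA\cup\Gamma(C')$ and $\xi$ is modified outside $\Gamma(C)$.

\begin{lemma}\label{lem:two}
Let $\omega,\xi$ be independent random packings and $(C,C')$ the cluster of $(\cA;\omega,\xi)$.
\begin{enumerate}
\item[(a)] If $\omega$ and $\xi$ have laws $\P$ and $\P^\cA$, then $C'\cup(\omega\setminus C)$ has law $\P^\cA$. In particular, $D(\cA)=\E[c(C)-c(C')]$.
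\item[(b)] If $\omega$ and $\xi$ are both $u$-dominated, then $\E[c(C)]\leq\frac{25}{24}\,m(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the map
\begin{equation}\label{eq:switch}
 (\omega,\xi)\mapsto\bigl(C\cup(\xi\setminus C'),\ C'\cup(\omega\setminus C)\bigr)
\end{equation}
on pairs of packings with $\xi\cap\cA=\varnothing$. By~\eqref{eq:cluster}, the image is again such a pair and has the same cluster. Hence the map is an involution, and it preserves $z^\omega z^\xi$.

(b) Every member of $C$ is the end of a self-avoiding path $X_0,Y_1,X_1,\dots,Y_n,X_n$ with $X_0\in\cA$, $X_i\in\omega$ and $Y_i\in\xi$. A given path is present with probability at most $\prod_iu(X_i)\prod_iu(Y_i)$. Multiply by $c(X_n)$ and sum over $X_n,Y_n,\dots,X_0$ in this order, using~\eqref{eq:fifth}. The result is at most $5^{-2n}m(\cA)$. Now sum over $n\geq0$.
\end{proof}

For $\lambda\leq0$, let $\P_\lambda$ and $D_\lambda$ refer to the activities $z(X)\e^{\lambda c(X)}$.

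\begin{lemma}\label{lem:persist}
If $\P$ is $u$-dominated, then so is $\P_\lambda$ for all $\lambda\leq0$.
\end{lemma}

\begin{proof}
The set of $\lambda$ for which $\P_\lambda$ is $u$-dominated is closed. It suffices to show that with each point $\lambda$ it contains an interval $[\lambda-\eps,\lambda]$, $\eps>0$. Strict inequalities persist by continuity, so consider a non-empty packing $\eta$ with $\P_\lambda(\eta\subset\omega)=u^\eta$. Given $\eta\subset\omega$, the packing $\omega\setminus\eta$ has law $\P_\lambda^{\Gamma(\eta)}$. For $\eta'$ disjoint from $\Gamma(\eta)$ we get
\[
 \P_\lambda^{\Gamma(\eta)}(\eta'\subset\omega)=\P_\lambda(\eta\cup\eta'\subset\omega)/u^\eta\leq u^{\eta'}.
\]
Thus $\P_\lambda^{\Gamma(\eta)}$ is $u$-dominated too, and Lemma~\ref{lem:two} yields $D_\lambda(\Gamma(\eta))\leq\frac5{24}c(\eta)$. Hence
\[
 \frac{\dd}{\dd\lambda}\log\P_\lambda(\eta\subset\omega)=c(\eta)-D_\lambda(\Gamma(\eta))>0,
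\]
and the bound for $\eta$ holds slightly to the left of $\lambda$.
\end{proof}

A \emph{stopping set} assigns to each packing $\omega$ a set $\cS=\cS(\omega)\subset\cP$ such that $\Gamma(\omega\cap\cS)\subset\cS$, and such that $\cS(\omega')=\cS(\omega)$ for every packing $\omega'$ that agrees with $\omega$ on $\cS(\omega)$.

\begin{lemma}\label{lem:stop}
Every stopping set satisfies $\E[c(\omega\cap\cS)]=\E[D(\cS)]$.
\end{lemma}

\begin{proof}
If the event $\{\cS=\cA,\ \omega\cap\cS=\eta\}$ is non-empty, then it equals $\{\omega\cap\cA=\eta\}$, and $\Gamma(\eta)\subset\cA$. Given this event, $\omega\setminus\cA$ therefore has law $\P^\cA$. Averaging gives $\E[c(\omega\setminus\cS)]=\E[c(\omega)]-\E[D(\cS)]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:response}]
We show first that the bound improves itself: if $\P$ is $u$-dominated and $D\leq\frac53m$ on all subsets of $\cP$, then $D\leq\frac{13}8m$.

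Fix $\cA$. Let $\omega_1,\omega_2,\xi$ be independent with laws $\P,\P,\P^\cA$. Let $(C,C')$ be the cluster of $(\cA;\omega_1,\xi)$, and let $(G,G')$ be the cluster of $(\Gamma(C');\omega_2,\omega_1\setminus C)$. Set
\[
 x=\E[c(C)],\quad x'=\E[c(C')],\quad y=\E[c(G)],\quad y'=\E[c(G')].
\]
We derive three linear inequalities for these numbers.

Let $\tilde\xi=C'\cup(\omega_1\setminus C)$. By Lemma~\ref{lem:two}(a), the pair $(\omega_2,\tilde\xi)$ has the same law as $(\omega_1,\xi)$. Consider a path from $\omega_2\cap\cA$ to some $X\in\omega_2$ in the graph of $(\omega_2,\tilde\xi)$. If the path avoids $C'$, then $X$ is in the cluster of $(\cA;\omega_2,\omega_1)$. Otherwise the part after its last visit to $C'$ shows that $X\in G$. Lemma~\ref{lem:two}(b) gives
\begin{equation}\label{eq:one}
 x\leq\tfrac{25}{24}m(\cA)+y.
\end{equation}

Next we use~\eqref{eq:cluster} and the sentence following it. For fixed $(\omega_1,\xi)$, the set $\cS=\Gamma(C'\cup G\cup G')$ is a stopping set for $\omega_2$, with $\omega_2\cap\cS=G$. Lemma~\ref{lem:stop}, the assumed bound on $D$, and~\eqref{eq:fifth} give $y\leq\frac13(x'+y+y')$, that is,
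\begin{equation}\label{eq:two}
 2y\leq x'+y'.
\end{equation}

For fixed $(\omega_2,\xi)$, the set $\cS=\cA\cup\Gamma(C\cup C'\cup G\cup G')$ meets $\omega_1$ in the disjoint union of $C$ and $G'$. It is a stopping set for $\omega_1$: modifying $\omega_1$ outside $\cS$ leaves $(C,C')$ unchanged, and then also $(G,G')$. Hence $x+y'\leq\frac53m(\cA)+\frac13(x+x'+y+y')$, that is,
\begin{equation}\label{eq:three}
 2x+2y'\leq5m(\cA)+x'+y.
\end{equation}

Inequalities~\eqref{eq:two} and~\eqref{eq:three} give $3y\leq5m(\cA)+3x'-2x$. Inserting this into~\eqref{eq:one} yields $5x-3x'\leq\frac{65}8m(\cA)$. Therefore $D(\cA)=x-x'\leq\frac{13}8m(\cA)$, as claimed.

By Lemma~\ref{lem:persist}, the improvement applies to every $\P_\lambda$ with $\lambda\leq0$. So the continuous function $\lambda\mapsto\max_{\cA\neq\varnothing}D_\lambda(\cA)/m(\cA)$ takes no value in $(\frac{13}8,\frac53]$. It tends to $0$ as $\lambda\to-\infty$, hence it is at most $\frac{13}8$ at $\lambda=0$.
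\end{proof}

\section{Pressure. Effective activities}\label{sec:pressure}

Let $\T=(\Z/N\Z)^d$, and let $|\cdot|$ be a positive multiple of the counting measure. Fix finitely many non-empty shapes $S_j\subset\T$. A polymer is a pair $(j,x)$ with $x\in\T$. It occupies the set $S_j+x$, and we use the same letter for the polymer and the set. Polymers overlap if they intersect. The activity $z(X)>0$ depends on the type $j$ only.

For $W\subset\T$, let $\Xi_W$ and $\P_W$ be the partition function and Gibbs measure of the polymers contained in $W$. Write $v(\omega)=\sum_{X\in\omega}|X|$ for the covered volume, and set
\[
 p=\frac1{|\T|}\log\Xi_\T,\qquad \widehat z(X)=z(X)\,\e^{-p|X|}.
\]

\begin{theorem}\label{thm:torus}
Suppose that there are $b<1/6$ and weights $a(X)>0$, depending on the type only, such that
\begin{equation}\label{eq:toruscond}
 \sum_{X\in\Gamma(Y)}\widehat z(X)a(X)\leq b\,a(Y)
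\end{equation}
for all polymers $Y$. Then:
\begin{enumerate}
\item[(a)] $\Xi_W\leq\e^{p|W|}$ for every $W\subset\T$.
\item[(b)] $\P_\T$ is $\widehat z$-dominated.
\item[(c)] $\operatorname{Var}_\T v(\omega)\leq\frac{25}{24}\bigl(\max_Y|Y|/a(Y)\bigr)\sum_X|X|\,\widehat z(X)a(X)$.
\end{enumerate}
\end{theorem}

\noindent Part (a) has no boundary term. This is why no surface tension will be needed. The $\widehat z(X)$ are analogues of the effective activities of~\cite{jansen}, and the rescaling behind them goes back to Gruber and Kunz~\cite{gk}. The idea of the proof is that a region which maximizes $\Xi_W\e^{-p|W|}$ is automatically $\widehat z$-dominated.

\begin{proof}
The statement does not depend on the normalization of $|\cdot|$, so we use counting measure. In this proof we write $u=\widehat z$, and $u_j,a_j$ denote the values of $u,a$ on type $j$. Let $\bar a=\sum_ju_ja_j$. At least $|Y|$ polymers of each type overlap $Y$, so~\eqref{eq:toruscond} gives the first inequality in
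\begin{equation}\label{eq:abar}
 \bar a\,|Y|\leq b\,a(Y),\qquad \sum_j|S_j|u_j\leq b.
\end{equation}
The second follows by taking $Y=S_j$, multiplying by $u_j$ and summing.

\emph{Step 1: An interpolation.} Let $a(\omega)=\sum_{X\in\omega}a(X)$ and
\[
 F(s,q)=\sum_{\omega}u^\omega\,\e^{sa(\omega)}\,\e^{-q(|\T|-v(\omega))},
\]
where the sum runs over packings. We have $\partial_sF>0$, $\partial_qF<0$, $F(s,0)>1$ and $F(0,p)=1$. For $s\leq0$, the equation $F(s,p_s)=1$ therefore defines a smooth increasing function $p_s\in(0,p]$ with $p_0=p$. As $s\to-\infty$, only the empty packing survives in $F$, so $p_s\to0$.

The activities $z_s(X)=u(X)\exp(sa(X)+p_s|X|)$ have pressure $p_s$ on $\T$, and $z_0=z$. Define
\[
 f_W(s)=\log\Xi_W(z_s)-p_s|W|,\qquad \Delta(s)=\max_{W\subset\T}f_W(s).
\]
Then $f_\T=0$, and $\Delta(s)\to0$ as $s\to-\infty$. For a packing $\eta$ in $W$ and the activities $z_s$,
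\begin{equation}\label{eq:corr}
 \P_W(\eta\subset\omega)=u^\eta\,\e^{sa(\eta)}\exp\bigl(f_{W\setminus\bigcup\eta}(s)-f_W(s)\bigr).
\end{equation}

Define $\delta>0$ by $b\,\e^\delta=1/6$. In Steps 2 and 3 we fix $s$ with $\Delta(s)\leq\delta$ and $W$ with $f_W(s)=\Delta(s)$, and we prove $f_W'(s)\leq0$. Granting this, the continuous function $\Delta$ has a non-positive right derivative wherever $\Delta\leq\delta$. Since it tends to $0$ at $-\infty$, it follows that $\Delta(0)\leq0$. This is (a), and (b) then follows from~\eqref{eq:corr} with $W=\T$.

\emph{Step 2: The hypotheses of Proposition~\ref{prop:response}.} Let $\dot p=\dd p_s/\dd s$ and
\[
 c(X)=\partial_s\log z_s(X)=a(X)+\dot p\,|X|.
\]
Let $c_j$ be the value of $c$ on type $j$, and let $\rho_j$ be the $\P_\T$-probability that a given polymer of type $j$ is present. By~\eqref{eq:corr}, $\rho_j\leq\e^\delta u_j$. Differentiating $\log\Xi_\T(z_s)$ and using~\eqref{eq:abar}, we find
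\begin{equation}\label{eq:pdot}
 \dot p=\sum_j\rho_jc_j\leq\e^\delta\bar a+\tfrac16\dot p.
\end{equation}
Thus $0\leq\dot p\,|Y|\leq\frac65\e^\delta b\,a(Y)=\frac15a(Y)$. Hence $a\leq c\leq\frac65a$, and~\eqref{eq:toruscond} implies~\eqref{eq:fifth}. Moreover $\P_W$ is $u$-dominated, by~\eqref{eq:corr} and the choice of $W$. So Proposition~\ref{prop:response} applies to the set $\cP$ of polymers contained in $W$.

\emph{Step 3: Comparison of $W$ with the torus.} Set
\[
 n_j=|W|-\#\{y\in\T\mid S_j+y\subset W\}\geq0.
\]
Sample $\omega$ from $\P_\T$ and let $\zeta=\omega\setminus\cP$. By the identity in~\eqref{eq:pdot},
\[
 \E_\T[c(\omega\cap\cP)]=\dot p\,|W|-\sum_j\rho_jc_jn_j.
\]
Given $\zeta$, the packing $\omega\cap\cP$ has the law $\P_W$ conditioned to avoid $\Gamma(\zeta)\cap\cP$. Proposition~\ref{prop:response} and the subadditivity of $m$ yield
\begin{align*}
 \E_W[c(\omega)]-\E_\T[c(\omega\cap\cP)]
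 &\leq\frac53\,\E_\T\bigl[m(\Gamma(\zeta)\cap\cP)\bigr]\\
 &\leq\frac53\sum_j\rho_j\sum_{X\in\Gamma(S_j)}u(X)c(X)\,n_j(X),
\end{align*}
where $n_j(X)=\#\{y\mid X+y\subset W,\ S_j+y\not\subset W\}$.

We claim that $n_j(X)\leq n_j$. Pick $h\in X\cap S_j$. Exactly $|W|$ values of $y$ satisfy $h+y\in W$. They include all $y$ with $X+y\subset W$ and all $y$ with $S_j+y\subset W$, which proves the claim. By~\eqref{eq:fifth}, the last display is therefore at most $\frac13\sum_j\rho_jc_jn_j$. Altogether,
\[
 f_W'(s)=\E_W[c(\omega)]-\dot p\,|W|\leq-\frac23\sum_j\rho_jc_jn_j\leq0.
\]

\emph{Step 4: The variance.} Let $\omega,\xi$ be independent with law $\P_\T$ for the activities $z$, and let $(C,C')$ be the cluster of $(\{X\};\omega,\xi)$. The map~\eqref{eq:switch} is a measure-preserving involution of the event $\{X\in\omega\}$. Hence
\[
 \operatorname{Cov}\bigl(\mathbf 1_{\{X\in\omega\}},v(\omega)\bigr)
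 =\E\bigl[\mathbf 1_{\{X\in\omega\}}\bigl(v(C)-v(C')\bigr)\bigr]
 \leq\max_Y\frac{|Y|}{a(Y)}\;\E[a(C)].
\]
By (b) and Lemma~\ref{lem:two}(b) with $c=a$, we have $\E[a(C)]\leq\frac{25}{24}\widehat z(X)a(X)$. Multiplying by $|X|$ and summing over $X$ proves (c).
\end{proof}

\section{Phase transition}\label{sec:pt}

\subsection{First-order phase transition}

We return to the model of Section~\ref{sec:model}, with $\pid$ and $\sid$ as in~\eqref{eq:ideal}.

\begin{theorem}\label{thm:main}
Consider droplets in $\Z^d$ or $\R^d$ that fill space with bulk energy $e_\infty$. Suppose that there are $b<1/6$ and weights $a_j>0$ such that
\begin{equation}\label{eq:main}
 \sum_k|S_j-S_k|\,u_k\,a_k\leq b\,a_j\qquad(j\in\N).
\end{equation}
Then the mixture has a first-order phase transition, with
\[
 \sigma_c\leq\sid\leq b,\qquad 0<\mu_c-e_\infty\leq\frac{\pid}{1-\sid}<\infty.
\]
On $(-\infty,\mu_c)$ the pressure has a Lipschitz continuous derivative, and
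\begin{equation}\label{eq:density}
 p'(\mu)\leq\sum_j|S_j|\,z_j(\mu)\,\e^{-p(\mu)|S_j|}.
\end{equation}
\end{theorem}

\noindent Up to the constant, condition~\eqref{eq:main} has the form of the branching condition in~\cite{ffg}. There it is imposed on the activities, which would only cover $\mu\leq e_\infty$. The transition occurs at $\mu_c>e_\infty$.

\begin{cor}\label{cor:moment}
Consider droplets that fill space with bulk energy $e_\infty$ and satisfy $|S_j-S_k|\leq\kappa|S_j||S_k|$ for all $j,k$. (In $\Z^d$ the latter always holds with $\kappa=1$.) If
\[
 b:=\kappa\sum_j|S_j|^2u_j<\frac16,
\]
then the conclusions of Theorem~\ref{thm:main} hold, and
\[
 (1-b)\,\sid\leq\sigma_c\leq\sid,\qquad (1-b)\,\pid\leq p(\mu_c)\leq\frac{\pid}{1-b}.
\]
\end{cor}

\begin{example}[Low temperature]\label{ex:low}
Assume $|S_j-S_k|\leq\kappa|S_j||S_k|$ and the hypothesis of Lemma~\ref{lem:fill}. Replace $E_j$ and $e_\infty$ by $\beta E_j$ and $\beta e_\infty$. Then
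\[
 \sum_j|S_j|^2u_j(\beta)=\sum_j\bigl(|S_j|\,u_j(\beta/2)\bigr)^2\leq\sid(\beta/2)^2.
\]
Suppose only that $\sid(\beta)\to0$ as $\beta\to\infty$. Then there is a first-order transition for all large $\beta$, and both $\sigma_c/\sid$ and $p(\mu_c)/\pid$ tend to $1$. Balls of volume $j\in\N$ in $\R^d$ are covered, with $\kappa=2^d$. This gives the transition hoped for in the introduction of~\cite{jansen}, under the hypotheses stated there. The excess energies $E_j-e_\infty|S_j|$ may be as small as $\log(1+j)$.
\end{example}

For the proofs we shift $\mu$ so that $e_\infty=0$ and $z_j(\mu)=u_j\e^{\mu|S_j|}$. We first approximate the mixture by systems of the kind considered in Section~\ref{sec:pressure}.

\begin{lemma}\label{lem:approx}
Suppose that $\pid<\infty$. Then $p(0)\leq\pid$. Moreover there are discrete tori $\T_n$, with volume $\gamma_n$ per site, and shapes $S^n_1,\dots,S^n_n\subset\T_n$ such that
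\[
 |S_j|\leq|S_j^n|\leq(1+\tfrac1n)|S_j|,\qquad |S_j^n-S_k^n|\leq(1+\tfrac1n)|S_j-S_k|\qquad(j,k\leq n),
\]
and such that the pressures $p_n(\mu)$ for the activities $\gamma_nu_j\exp(\mu|S^n_j|)$ converge to $p(\mu)$ for every $\mu$.
\end{lemma}

\begin{proof}
Dropping the non-overlap constraint gives $p(0)\leq\pid$, so $p$ is finite. By the supremum in~\eqref{eq:pressure}, the pressure of the mixture of types $j\leq n$ increases to $p$ as $n\to\infty$. For fixed $n$, making $\Lambda_L$ periodic adds droplets of total activity $O(L^{d-1})$, and thus changes $\log\Xi$ by $O(L^{d-1})$. So the periodic pressures have the same limit as $L\to\infty$.

If $\V=\R^d$, we also discretize the torus, at fixed $n$ and large fixed $L$. For $h^{-1}\in\N$ let $Q=[0,h)^d$ and
\[
 S_j^{(h)}=\{y\in h\Z^d\mid(y+Q)\cap(S_j+Q)\neq\varnothing\},
\]
and give each site the volume $h^d$. The set $S_j^{(h)}+Q$ contains $S_j$ and lies within distance $O(h)$ of it. Likewise $S_j^{(h)}-S_k^{(h)}+Q$ lies within distance $O(h)$ of $S_j-S_k$. By compactness, the stated volume bounds hold for small $h$.

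The discrete partition function is obtained by integrating, over the continuous positions $x_i$, the indicator that the sets $S_{j_i}^{(h)}+h\lfloor x_i/h\rfloor$ are disjoint. This indicator is at most the indicator that the sets $S_{j_i}+x_i$ are disjoint. It converges to the latter as $h\to0$, because disjoint compact sets have positive distance. The number of droplets is bounded, so the partition functions converge.

A diagonal choice of $L$ and $h$ gives $p_n\to p$ on the rationals. All these functions are $1$-Lipschitz, so the convergence holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar a=\sum_ku_ka_k$ and $A=\sum_k|S_k|u_ka_k$. Since $|S_j-S_k|\geq\max(|S_j|,|S_k|)$, condition~\eqref{eq:main} gives
\[
 \bar a\,|S_j|\leq b\,a_j,\qquad A\leq b\,a_j\qquad(j\in\N).
\]
In particular $\bar a$ and $A$ are finite. Multiplying by $u_j$ and summing, we get $\sid\leq b$ and $\pid\leq b\bar a/A<\infty$. So Lemma~\ref{lem:approx} applies.

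Fix $\mu_0<\mu_c$. For large $n$ we have $(1+\frac1n)b<\frac16$ and $p_n(\mu_0)>\mu_0$, hence $p_n(\mu)>\mu$ for all $\mu\leq\mu_0$. For these $\mu$, the effective activities on $\T_n$ satisfy
\[
 \widehat z_j=\gamma_nu_j\exp\bigl(-(p_n(\mu)-\mu)|S_j^n|\bigr)\leq\gamma_nu_j.
\]
A polymer of type $j$ overlaps $|S_j^n-S_k^n|/\gamma_n$ polymers of type $k$. Thus~\eqref{eq:toruscond} holds with $(1+\frac1n)b$ in place of $b$. Parts (b) and (c) of Theorem~\ref{thm:torus} give
\[
 p_n'(\mu)\leq(1+\tfrac1n)\sum_j|S_j|u_j\,\e^{-(p_n(\mu)-\mu)|S_j|},\qquad
 0\leq p_n''(\mu)\leq\frac{25}{24}\cdot\frac{2b}{\bar a}\cdot2A.
\]
The second bound does not depend on $n$ or $\mu_0$. By the Arzel\`a--Ascoli theorem, $p$ has a Lipschitz derivative on $(-\infty,\mu_c)$, and $p_n'\to p'$ there. Dominated convergence in the first bound gives~\eqref{eq:density}, and in particular $p'\leq\sid$ on $(-\infty,\mu_c)$.

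For $0<\mu<\mu_c$ we now have $\mu<p(\mu)\leq\pid+\sid\mu$. Hence $\mu_c\leq\pid/(1-\sid)$, and $\sigma_c\leq\sid<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moment}]
Condition~\eqref{eq:main} holds with $a_j=|S_j|$, so only the lower bounds remain. In a finite polymer system, $\P(X\in\omega)=z(X)\,\P(\omega\cap\Gamma(X)=\varnothing)\leq z(X)$. A union bound then gives
\[
 \P(X\in\omega)\geq z(X)\Bigl(1-\sum_{Y\in\Gamma(X)}z(Y)\Bigr).
\]
On $\T_n$ at $\mu=0$, the inner sum is at most $(1+\frac1n)\kappa|S_j|\sid$ if $X$ has type $j$. Letting $n\to\infty$, we obtain
\[
 \sigma_c\geq p'(0)\geq\sum_j|S_j|u_j\bigl(1-\kappa|S_j|\sid\bigr)=(1-b)\,\sid.
\]
The same estimate for the activities $sz$, $0<s\leq1$, bounds $\frac{\dd}{\dd s}\log\Xi(sz)$ from below. Integrating over $s$ and letting $n\to\infty$ gives $p(\mu_c)\geq p(0)\geq\pid-\kappa(\sid)^2$. Finally $\kappa(\sid)^2\leq b\,\pid$ by the Cauchy--Schwarz inequality.
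\end{proof}

\subsection{Continuous phase transition. Optimality of the exponent}

\begin{theorem}\label{thm:counter}
Let $d\geq2$, $\eps>0$, and let $\psi:\N\to[0,\infty)$ satisfy $\psi(n)=o(n^2)$. There is a mixture of connected shapes in $\Z^d$ with $E_j/|S_j|\to0$ that fills space with bulk energy $0$, satisfies
\[
 \sum_j\psi(|S_j|)\,u_j\leq\eps,\qquad \sum_j|S_j|^2u_j\leq10^6,
\]
and has a continuous phase transition.
\end{theorem}

\noindent The choice $\psi(n)=n$ shows that a small value of $\sid$ does not force a first-order transition. The idea is to use thin shapes with a large excluded volume. They gain more pressure in a fitted cavity than in the bulk, and large droplets can supply such cavities.

\begin{proof}
It is enough to treat $d=2$, because planar shapes in $\Z^d$ give independent layers with the same pressure.

\emph{The thin shape.} Let $w\geq2$ be an integer and $R=256w$. Let $U$ consist of the left, bottom and right sides of the square $\{0,\dots,R-1\}^2$, and give it the weight $u_U=w^{-2}$. Then $|U|=3R-2$ and $|U|^2u_U\leq768^2$. Fix $w$ so large that $\psi(|U|)u_U\leq\eps/2$. Two translates of $U$ intersect if and only if their bounding squares do.

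The cavity is $V=U+\{0,\dots,w-1\}^2$. It satisfies $|U|<|V|\leq4wR$. It contains exactly $w^2$ translates of $U$, any two of which intersect. Its partition function, multiplied by $\e^{-\mu|V|}$, is therefore
\[
 Z(\mu)=\e^{-\mu|V|}+\e^{-\mu(|V|-|U|)}.
\]
This function is strictly decreasing. Define $\mu_*$ by $Z(\mu_*)=1$. Then $\mu_*\geq(\log2)/|V|\geq(\log2)/(1024w^2)$. Since $R^2-|U|\geq R^2/2$, we get
\[
 \vartheta:=1-\e^{-\mu_*}-u_U\,\e^{-\mu_*(R^2-|U|)}\geq(2^{-12}-2^{-32})\,w^{-2}>0.
\]

\emph{The large shapes.} For $n\geq n_0$, let $S_n$ be a square of side $n^2$ from which $n^3$ translates of $V$ have been removed. We keep their bounding squares separated from each other and from the exterior by at least one layer of sites. This is possible for large $n_0$, and $S_n$ is then connected. Set $u_n=\exp(-n^2)$. Choose $n_0$ so large that $|S_n|>|V|$ for $n\geq n_0$, that $\sum_{n\geq n_0}u_n<\vartheta$, and that the two moment bounds of the theorem hold. As $|S_n|/n^4\to1$, the bound $\Xi_{\Lambda_{n^2}}\geq u_n\e^{\mu|S_n|}$ gives $p(\mu)\geq\mu$.

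\emph{Reduction to tilings.} If two squares intersect, the larger one contains a corner of the smaller one. All our droplets are connected and contain the corners of their bounding squares. It follows that the bounding squares in a packing are disjoint, except that each cavity may hold one translate of $U$. We sum over the contents of the cavities. Then $\e^{-(\mu+g)L^2}\Xi_{\Lambda_L}$ becomes, for any $g\in\R$, the total weight of the tilings of $\Lambda_L$ by squares of sides $1$, $R$ and $n^2$, $n\geq n_0$. The respective weights are
\begin{equation}\label{eq:tiles}
 \e^{-\mu-g},\qquad u_U\,\e^{-\mu(R^2-|U|)-gR^2},\qquad u_n\,Z(\mu)^{n^3}\e^{-gn^4}.
\end{equation}

If $\mu<\mu_*$ and $g=0$, the last weight exceeds $1$ for large $n$. By~\eqref{eq:pressure}, $p(\mu)>\mu$.

If instead the weights~\eqref{eq:tiles} have sum at most $1$, then $p(\mu)\leq\mu+g$. Indeed, the tilings of any finite set then have total weight at most $1$. This follows by induction as in Kraft's inequality, because the tile that covers the lexicographically first site is determined by its type.

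Fix $\delta>0$, and take $\mu=\mu_*-h$ and $g=\delta h$ with $h\geq0$. Then $Z(\mu)\leq\e^{h|V|}$, so the last weight in~\eqref{eq:tiles} is at most $u_n$ whenever $n\geq|V|/\delta$. The finitely many other weights are continuous in $h$. At $h=0$ the sum of all weights is $1-\vartheta+\sum_nu_n<1$. Hence
\[
 p(\mu_*-h)\leq\mu_*-(1-\delta)h
\]
for all small $h\geq0$. This shows $\mu_c=\mu_*$ and $\sigma_c\geq1-\delta$. Since $\delta$ was arbitrary, $\sigma_c=1$.
\end{proof}

\subsection{Hierarchical cubes. Explicit criterion}

Nothing of this kind happens in the model of~\cite{jansen}. Its droplets are the translates of $B_j=\{1,\dots,2^j\}^d$, $j\geq0$, by vectors in $2^j\Z^d$. Assume $E_j/|B_j|\to e_\infty\in\R$, and define $u_j$, $\mu_c$ and $\sigma_c$ as before. Let $q=2^d$ and
\[
 T_0=u_0,\qquad T_n=u_n+T_{n-1}^{\,q}\quad(n\geq1).
\]
Thus $T_n$ is the total $u$-weight of the tilings of $B_n$.

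\begin{theorem}\label{thm:hier}
For the hierarchical mixture the following are equivalent:
\begin{enumerate}
\item[(i)] $\sum_nT_n<\infty$.
\item[(ii)] There is a phase transition, and $\sum_nu_n<\infty$.
\item[(iii)] There is a first-order phase transition.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $t=\e^{e_\infty-\mu}$ and $Z_n(t)=t^{|B_n|}\Xi_{B_n}$. We use the following facts from~\cite[Theorem~3.1, Lemma~5.1 and Corollary~5.7(a)]{jansen}.
\begin{itemize}
\item $Z_0=t+u_0$ and $Z_n=u_n+Z_{n-1}^q$. The sequence $q^{-n}\log Z_n$ increases to $p(\mu)-\mu+e_\infty\geq0$.
\item The series $\sum_nu_n/Z_{n-1}^q$ of effective activities diverges for $\mu>\mu_c$. A transition is of first order if and only if the series converges at $\mu_c$.
\item Condition (iii) implies $\sum_nu_n<\infty$.
\end{itemize}
The $Z_n$ are increasing polynomials in $t$, with $Z_n(0)=T_n\geq u_n$. So each of the three conditions implies $\sum_nu_n<\infty$, and we may fix $n_0$ with $u_n\leq1/4$ for $n>n_0$.

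Call $t\geq0$ \emph{trapped} if $Z_n(t)<1/2$ for some $n\geq n_0$. This is an open condition. It implies, by induction, that $Z_k<1/2$ and $Z_{k+1}\leq u_{k+1}+Z_k/2$ for all $k\geq n$. Hence $\sum_kZ_k(t)<\infty$, and $p(\mu)=\mu-e_\infty$ if $t>0$.

If (i) holds, then $0$ is trapped. So is every small $t>0$, which gives (ii).

If (ii) holds, then $t_c=\e^{e_\infty-\mu_c}$ is not trapped, since otherwise $p(\mu)=\mu-e_\infty$ for some $\mu<\mu_c$. Thus $u_n/Z_{n-1}(t_c)^q\leq2^qu_n$ for $n>n_0$, which gives (iii).

If (iii) holds, take $0<t<t_c$. The series $\sum_nu_n/Z_{n-1}(t)^q$ diverges, so $t$ is trapped. Then $\sum_nT_n\leq\sum_nZ_n(t)<\infty$, which is (i).
\end{proof}

\begin{example}
Let $E_j=J|B_j|^\alpha$ with $0<\alpha<1$. Jansen and Neumann~\cite[Section~2.3]{jn} introduce thresholds $J_1\leq J_2$ for the existence of a transition and of a first-order transition. They leave open whether $J_1>0$, whether $J_2>J_1$, and what happens at the thresholds. The answer is that $J_1=J_2>0$ and that there is no transition at $J=J_1$.

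Indeed, $T_1>1$ for $J\leq0$ and for small $J>0$. Then $p(\mu)>\mu$ for all $\mu$, so $J_1>0$. For $J>0$ the weights are summable, so every transition is of first order. The weights also decrease in $n$. By the proof above, (i) therefore holds if and only if $T_n<1/2$ and $u_{n+1}<1/4$ for some $n$. This condition is open in $J$, so it fails at $J_1$.
\end{example}

\section{Discussion}\label{sec:discussion}

Both the first-order transition and the counterexample turn on the inequality $\Xi_W\leq\e^{p|W|}$. It always holds for rods and for hierarchical cubes, because every region splits into independent pieces that tile space. Theorem~\ref{thm:torus} shows that it holds for arbitrary shapes when the effective activities are small. In Theorem~\ref{thm:counter} it fails for the cavity $V$ just below $\mu_c$, and the transition becomes continuous.

Several questions remain open. Unlike the hierarchical criterion, condition~\eqref{eq:main} is only sufficient. The best constant in~\eqref{eq:second} lies between $1/6$ and $1$, since monomers of weight $1$ already prevent a transition, and we do not know its value. The counterexample uses non-convex shapes. We have not decided whether a small $\sid$ suffices for cubes or balls in $d\geq2$, although Example~\ref{ex:low} shows that the distinction disappears at low temperature. Finally, our arguments use positive activities throughout. They give neither analyticity of the pressure on $(-\infty,\mu_c)$ nor the convergent density expansion asked for in~\cite{jansen}.

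\end{document}
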